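\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\operatorname{tr}}
\def\one{\mathbf 1}
\def\cD{\mathcal D}
\def\cC{\mathcal C}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\bs{\bar\sigma}

\begin{document}
\title{Nonlinear perturbations of the darkon fluid at all times: a sharp stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perturbations of the darkon fluid cosmologies of Stichel and Zakrzewski have so far been found only at linear order, at early times and for one singular radial profile. We give the general linear solution on every expanding background and then treat the full nonlinear equations on $\mathbb R^3$ without symmetry. Stability is decided by one number $\Phi$, an explicit integral of the scale factor. Small perturbations whose Gevrey-3 radius exceeds $\Phi$ give solutions which exist for all future time in the accelerating universe, and their density contrast freezes. For every radius below $\Phi$ there are arbitrarily small smooth perturbations which reach a fixed density contrast. In particular, these cosmologies are nonlinearly unstable in every Sobolev norm, on arbitrarily short time intervals.
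\end{abstract}

\section{Introduction}

In \cite{SZ} Stichel and Zakrzewski reduced their model of the dark sector, the darkon fluid \cite{PRD}, to four scalar equations. They showed that these equations have a dilation symmetry with $z=\frac53$ and used it to study perturbations of the scale invariant solution $a\propto t^{3/5}$, which describes the early universe. They obtained linear modes with density contrast $t^{\alpha}|w|^{-5/2}Y_{lm}$, where $w$ is the comoving position. The largest exponent is $\alpha=\sqrt{19}/5\approx0.8718$.

These modes are singular at the origin and cannot represent regular initial data. They also leave open what happens in the accelerating epoch and beyond linear order. The later papers \cite{Rev,GR,St} deal with homogeneous, stationary and other special solutions, and we know of no further treatment of the perturbations. The stability discussion in \cite[Sect.~4]{PRD} concerns particular one-dimensional solutions.

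Here we solve the problem at all times and for the full equations. On a cosmological solution the quantity $\kappa=-a^2\frac{d}{dt}(a^2\ddot a)$ is constant. For an initial time $t_0>0$ put
\be\label{Phi0}
\Phi(t)=\frac{\sqrt3}{2}\int_{t_0}^{t}\left(\frac{2|\kappa|}{a^5}\right)^{1/3}dt .
\ee
We show that a linear perturbation which oscillates with frequency $\nu$ in $\log|w|$ is amplified by $\exp(\Phi\,|\nu|^{1/3})$, up to a power of $\nu$. So there is no largest growth exponent. However, $\Phi(\infty)$ is finite for the accelerating solutions. Our main result is that $\Phi$ is also the exact threshold for the nonlinear problem. Roughly speaking, a perturbation has Gevrey-3 radius $r$ if its spectrum decays like $\exp(-r|\nu|^{1/3})$. For $t_1\le\infty$ the background is then nonlinearly stable on $[t_0,t_1)$ if $r>\Phi(t_1)$ (Theorem~\ref{stab}) and unstable if $r<\Phi(t_1)$ (Theorem~\ref{instab}).

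For ordinary Newtonian cosmologies with a cosmological constant, future stability was proved in Sobolev spaces by Brauer, Rendall and Reula \cite{BRR}. Theorem~\ref{instab} shows that no such result holds for darkons. We use the Lagrangian form of Newtonian cosmology \cite{EB}, with the Cauchy invariants and absolutely convergent Fourier expansions as in \cite{ZF}. The use of Gevrey classes for multiple characteristics goes back to Leray and Ohya \cite{LO}, and norms with a time dependent radius are standard (see \cite{FT}). Proving instability by means of oscillating exact solutions follows \cite{Gre,Met,Mor}. The darkon problem has two additional difficulties: a coefficient which grows linearly in space, and a coefficient which blows up at future infinity. We meet the first by measuring regularity with the dilation group instead of the translation group, and the second by a change of time variable.

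In Sect.~2 we rewrite the model along the fluid trajectories. In Sect.~3 we solve the linear equations. Sect.~4 introduces the norms, Sect.~5 proves nonlinear stability and Sect.~6 proves instability. Sect.~7 lists what remains open.

\section{The model along its trajectories}

\subsection{Eulerian formulation}

The fields of \cite{SZ} are the velocity potential $u$, the darkon density $n$, a multiplier $\theta$ and the gravitational potential $\phi$. They obey
\be\label{eom}
\begin{aligned}
&\partial_tu+\tfrac12|\nabla u|^2=-\phi,
&&\partial_tn+\nabla\cdot(n\nabla u)=0,\\
&\partial_t\theta+\nabla u\cdot\nabla\theta=0,
&&\partial_t\Delta\phi+\nabla\cdot(\Delta\phi\,\nabla u)=\nabla\cdot(n\nabla\theta).
\end{aligned}
\ee
The cosmological solutions are
\[
u=\frac{\dot a}{2a}|x|^2,\qquad \phi=-\frac{\ddot a}{2a}|x|^2,\qquad n=\frac{\bar n}{a^3},\qquad \theta=\frac{\kappa|x|^2}{2\bar na^2},
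\]
with $\frac d{dt}(a^2\ddot a)=-\kappa/a^2$. We take $\kappa<0$, as in \cite{PRD,SZ}, where $\kappa=3DG\beta$.

Introduce $d\sigma=dt/a^2$ and $y=1/a$, and write a prime for $\partial_\sigma$. Then
\[
y'=-\dot a,\qquad y''=-a^2\ddot a,\qquad y'''=\kappa ,
\]
so $y$ is a cubic polynomial in $\sigma$. Throughout, $[t_0,t_1]$ corresponds to a compact interval $I=[\sigma_0,\sigma_1]$ on which $y'<0$. Either $y(\sigma_1)>0$, or $\sigma_1$ is a simple zero of $y$, in which case $t_1=\infty$ and $a$ grows linearly in $t$. The integrals
\be\label{Phi}
\Phi(\sigma)=\frac{\sqrt3}2\int_{\sigma_0}^\sigma\Big(\frac{2|\kappa|}{y}\Big)^{1/3}d\sigma,
\qquad Z(\sigma)=\int_{\sigma_0}^\sigma y^{-1/2}\,d\sigma
\ee
are finite on $I$, and the first agrees with (\ref{Phi0}). Two cases are of physical interest.
\begin{itemize}
\item The accelerating universes of \cite{PRD} have $y\propto g^3+c_1g+c_0$ with $c_0,c_1>0$, where $g$ decreases linearly in $\sigma$. Here $t_1=\infty$ is allowed, and
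\[
\Phi(t)=\frac{\sqrt3}{2}\,12^{1/3}\int_{g(t)}^{g(t_0)}\frac{dg}{(g^3+c_1g+c_0)^{1/3}} .
\]
\item The scale invariant universe has $y=\kappa\sigma^3/6$ with $\sigma<0$. Any finite $t_1$ is allowed, and $\Phi(t)=\frac{\sqrt3}{10}12^{1/3}\log(t/t_0)$.
\end{itemize}

\subsection{Lagrangian variables}

Put $w=x/a$ and
\[
u=\frac{\dot a}{2a}|x|^2+\hat u,\qquad
\phi=-\frac{\ddot a}{2a}|x|^2+\frac\psi a,\qquad
\tilde n=a^3n=\bar n(1+\delta).
\]
From now on spatial derivatives are comoving. With $\mu=3y''+\Delta\psi$, the equations (\ref{eom}) become
\be\label{com}
\begin{aligned}
&\hat u'+\tfrac12|\nabla\hat u|^2=-\psi/y,
&&\tilde n'+\nabla\cdot(\tilde n\nabla\hat u)=0,\\
&\theta'+\nabla\hat u\cdot\nabla\theta=0,
&&\mu'+\nabla\cdot(\mu\nabla\hat u)=\nabla\cdot(\tilde n\nabla\theta).
\end{aligned}
\ee
We require the Hessians of $\hat u$ and $\psi$ to vanish at infinity. At $\sigma_0$ we prescribe $\delta_0\in C^1$ with $\delta_0>-1$, $\theta_0\in C^2$, and $\hat u$, $\psi$. The data which enter the dynamics are
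\be\label{data}
\Theta=\Delta\hat u,\qquad p_0=-\Delta\psi,\qquad \tilde n\nabla\theta=(\kappa\one+T)w ,
\ee
where $T$ is a matrix field. The last form only fixes the origin. Indeed, a flux $\kappa w+\hat q$ with $\sup|\nabla\hat q|<|\kappa|$ has exactly one zero. If we put the origin there, then $T=\int_0^1\nabla\hat q(\lambda w)\,d\lambda$. The invariance of (\ref{eom}) under time dependent translations \cite{SZ} also lets us keep the particle at the origin at rest.

Let $X(\xi,\sigma)$ be the trajectory with $X'=\nabla\hat u(X)$ and $X(\xi,\sigma_0)=\xi$. Define
\[
M=\one+E=(\partial_bX_a),\qquad J=\det M,\qquad \Gamma=(M^TM)^{-1},
\]
\[
F=yE'',\qquad p=3y''-J\,\mu\circ X,\qquad \cD S=\partial_a(S_{ab}\xi_b).
\]
The equations for $\tilde n$ and $\theta$ are solved by
\be\label{delta}
(1+\delta)\circ X=(1+\delta_0)/J,\qquad \theta\circ X=\theta_0 .
\ee
Since $yX''=-\nabla\psi\circ X$, the matrix $FM^{-1}$ is minus the Hessian of $\psi$. The Piola identity turns the last equation of (\ref{com}) into $(J\mu\circ X)'=\cD\big(\Gamma(\kappa\one+T)\big)$. Hence
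\be\label{lag}
\begin{gathered}
\tr(JM^{-1}F)=p+3y''(J-1),\qquad M^TF=F^TM,\\
p'=-\cD\big(\Gamma(\kappa\one+T)-\kappa\one\big).
\end{gathered}
\ee

Let $R_{ab}=\partial_a\partial_b\Delta^{-1}$. For a scalar $f$ write $Rf$ for the matrix $(R_{ab}f)$. For an antisymmetric matrix $\Omega$ put $(\cC\Omega)_{ab}=R_{bc}\Omega_{ac}$. A gradient matrix satisfies $F=R\tr F+\cC(F-F^T)$. So (\ref{lag}) takes the form
\be\label{sys}
yE''=F=R(p+3y''\tr E)+Q,\qquad p'=\kappa\cD(E+E^T)-\cD(T+S),
\ee
where
\be\label{QS}
\begin{aligned}
Q&=R\big[3y''(J-1-\tr E)-\tr\big((JM^{-1}-\one)F\big)\big]+\cC(F^TE-E^TF),\\
S&=\kappa(\Gamma-\one+E+E^T)+(\Gamma-\one)T .
\end{aligned}
\ee
The initial values are $E=0$, $E'=R\Theta$, $p=p_0$. Both $Q$ and $S$ are at least quadratic in $(E,F,T)$.

Conversely, consider a solution of (\ref{sys}) with $\sup|E|<1$. The images of $R$ and $\cC$ are gradient matrices, so $E=\nabla Y$ and $F=\nabla W$. The two-form $\Omega=F^TE-E^TF=dW_c\wedge dY_c$ is closed, and therefore $\cC\Omega-(\cC\Omega)^T=\Omega$. Since also $\tr\cC\Omega=0$, we recover (\ref{lag}). The map $X=\xi+Y$, with $Y(0)=0$, is a diffeomorphism of $\mathbb R^3$. The matrix $M^TM'$ is symmetric initially and stays so, because $M^TF$ is symmetric. Thus $X'\circ X^{-1}$ is a gradient, and reading the derivation backwards gives a solution of (\ref{eom}).

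Finally, split $E=Rd+E^\perp$ with $d=\tr E$, and let $\Lambda=\xi\cdot\nabla$. As $\cD Rd=(\Lambda+1)d$, the system (\ref{sys}) is equivalent to
\be\label{split}
\begin{gathered}
yE^{\perp\prime\prime}=Q-R\tr Q,\qquad yd''=p+3y''d+\tr Q,\\
p'=2\kappa(\Lambda+1)d+\cD\big(\kappa E^\perp+\kappa E^{\perp T}-T-S\big).
\end{gathered}
\ee

\subsection{Some comments}
\begin{itemize}
\item Baryonic dust which moves with the darkons is already included. Its density obeys the continuity equation, so (\ref{eom}) holds for the total potential $\phi$ (cf.\ \cite[Sect.~4]{GR}). The baryonic density contrast is given by the same formula (\ref{delta}).
\item The operator $\Lambda$ appears because the background flux $\kappa w$ grows with the distance from the origin. The perturbation equations are therefore not translation invariant. They do commute with spatial dilations, and they do so on every background.
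\end{itemize}

\section{Linear perturbations at all times}

\subsection{The general solution}

At linear order $Q=S=0$. Then $E^\perp=0$, $\delta=\delta_0-d$, and (\ref{split}) reduces to the single equation
\be\label{master}
(yd''-3y''d)'=2\kappa(\Lambda+1)d-\cD T .
\ee
For $\zeta\in\mathbb C$ let $K(\sigma,\bs;\zeta)$ be the component $d$ of the solution of
\be\label{ode}
yd''=p+3y''d,\qquad p'=2\kappa(\zeta+1)d,\qquad (d,d',p)(\bs)=(0,1,0).
\ee
It is entire in $\zeta$. By Duhamel's principle the general solution of (\ref{master}) is
\be\label{duh}
d(\sigma)=K(\sigma,\sigma_0;\Lambda)\Theta+\int_{\sigma_0}^\sigma K(\sigma,\bs;\Lambda)f(\bs)\frac{d\bs}{y(\bs)},
\ee
with $f(\sigma)=p_0-(\sigma-\sigma_0)\cD T$. On $L^2(\mathbb R^3)$ the functions of $\Lambda$ are defined by the Mellin transform in $|\xi|$, under which $\Lambda=-\frac32+i\nu$.

On the scale invariant background (\ref{ode}) is an Euler equation, and
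\be\label{cubic}
K=|\bs|\sum_{i=1}^3\frac{\varrho_i-1}{3\varrho_i^2-19}\Big(\frac t{\bar t}\Big)^{\varrho_i/5},\qquad
\varrho_i^3-19\varrho_i+30+12\zeta=0,
\ee
with the obvious limit at a multiple root. This cubic is equivalent to the mode equation of \cite{SZ}. The modes found there correspond to the single value $\zeta=-\frac52$, for which $\varrho_i=0,\pm\sqrt{19}$. Their superpositions stay in the kernel of $2\Lambda+5$, so they do not give the general solution.

\subsection{Growth of the modes}

In the following lemma $k$ ranges over a bounded set of real numbers, $\bs\le\sigma$ and $N\ge1$. Constants do not depend on $N$.

\begin{lemma}\label{growth}
{\rm(i)} There is $C_1$ such that for $|\zeta|\le3N$
\[
|K(\sigma,\bs;\zeta+k)|\le y(\bs)^{1/2}N^{-1/3}\,e^{C_1N^{1/3}(Z(\sigma)-Z(\bs))}.
\]

{\rm(ii)} Let $\eta>0$. There are $\eta_1\in(0,1)$ and a function $\Psi$ on $I$ with
\[
\Psi(\sigma_0)=0,\qquad d\Psi/dZ\ge c>0,\qquad \Psi(\sigma_1)\le(1+\eta)\Phi(\sigma_1)+\eta,
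\]
such that
\be\label{Kb}
|K(\sigma,\bs;\zeta+k)|\le Cy(\bs)^{1/2}N^{-1/3}\,e^{N^{1/3}(\Psi(\sigma)-\Psi(\bs))}
\ee
on the boundary of the rectangle $|{\rm Re}\,\zeta|\le\eta_1N$, $|{\rm Im}\,\zeta|\le(1+\eta_1)N$. If $y(\sigma_1)>0$ one can take $\Psi=(1+\eta)\Phi$.

{\rm(iii)} Let $y(\sigma_1)>0$ and $\bs=\sigma_0$. For real $\nu$ the solution of (\ref{ode}) with parameter $i\nu+k$ satisfies
\be\label{up}
|K|+(1+|\nu|)^{-2/3}|p|\le C(1+|\nu|)^{-1/3}e^{|\nu|^{1/3}\Phi(\sigma)} .
\ee
For fixed $\sigma>\sigma_0$ and $\nu\to+\infty$,
\be\label{wkb}
K=\frac{1+O(\nu^{-1/3})}{3\lambda(\sigma_0)}\exp\int_{\sigma_0}^\sigma\lambda\,d\sigma,\qquad
\lambda=e^{-i\pi/6}\Big(\frac{2|\kappa|\nu}{y}\Big)^{1/3}.
\ee
\end{lemma}

\begin{proof}
(i) The vector $V=(d,\;y^{1/2}N^{-1/3}d',\;N^{-2/3}p)$ obeys
\[
\frac{dV_1}{dZ}=N^{1/3}V_2,\qquad
\frac{dV_2}{dZ}=N^{1/3}V_3+\frac{3y''}{N^{1/3}}V_1+\frac{y'}{2y^{1/2}}V_2,
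\]
\[
\frac{dV_3}{dZ}=\frac{2\kappa y^{1/2}(\zeta+k+1)}{N^{2/3}}V_1 .
\]
The only coefficient which can be unbounded on $I$ is $y'/(2y^{1/2})$. It is diagonal and negative. Hence $d|V|/dZ\le C_1N^{1/3}|V|$, which gives (i).

(ii) If $y(\sigma_1)>0$ put $\sigma_\eta=\sigma_1$. Otherwise choose $\sigma_\eta<\sigma_1$ with $C_1(Z(\sigma_1)-Z(\sigma_\eta))\le\eta$. On $[\sigma_0,\sigma_\eta]$ let $\lambda$ be a continuous cube root of $2\kappa\zeta/y$, and put $U=(d,\;d'/\lambda,\;p/(y\lambda^2))$. For $|\zeta|$ bounded away from zero,
\be\label{U}
U'=\lambda\Pi U+\frac{y'}{3y}\,{\rm diag}(0,1,-1)\,U+O(|\zeta|^{-1/3})U,
\ee
where $\Pi U=(U_2,U_3,U_1)$. The matrix $\Pi$ is unitary, and its eigenvalues are the cube roots of unity. Thus $|U|'\le(h+C)|U|$, where $h$ is the largest real part of a cube root of $2\kappa\zeta/y$.

The function $h$ is continuous and homogeneous of degree $\frac13$ in $\zeta$. It equals $|\nu|^{1/3}\Phi'$ at $\zeta=i\nu$. So $h\le(1+\eta)N^{1/3}\Phi'$ on the rectangle if $\eta_1$ is small. On the boundary of the rectangle $\eta_1N\le|\zeta|\le3N$, so $|U|$ and $|V|$ are comparable on $[\sigma_0,\sigma_\eta]$. Take $\Psi=(1+\eta)\Phi$ up to $\sigma_\eta$ and continue it with $d\Psi/dZ=C_1$. The bound on $U$ before $\sigma_\eta$ and the bound on $V$ after it give (\ref{Kb}).

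(iii) For $|\nu|\ge1$ the same inequality for $U$, with $|U(\sigma_0)|=|\lambda(\sigma_0)|^{-1}$, gives (\ref{up}). For $|\nu|\le1$ it is trivial. Now choose $\lambda$ as in (\ref{wkb}), so that ${\rm Re}\,\lambda=\nu^{1/3}\Phi'$. Let $A_1,A_2,A_3$ be the components of $\lambda(\sigma_0)e^{-\int\lambda}U$ in an orthonormal eigenbasis of $\Pi$, with $A_1$ along $(1,1,1)/\sqrt3$. They are bounded uniformly in $\nu$. The other two eigenvalues of $\lambda\Pi$ have real parts $0$ and $-{\rm Re}\,\lambda$, so (\ref{U}) gives
\[
|A_2|+|A_3|\le C\big(e^{-c\nu^{1/3}(\sigma-\sigma_0)}+\nu^{-1/3}\big).
\]
The diagonal matrix in (\ref{U}) is traceless, so it does not couple $A_1$ to itself. Therefore $A_1'=O(|A_2|+|A_3|+\nu^{-1/3})$ and $A_1=1/\sqrt3+O(\nu^{-1/3})$. This is (\ref{wkb}).
\end{proof}

Taking $k=-\frac32$ we get an exact solvability criterion. Let $p_0=T=0$, and let $\Theta\in L^2$ have Mellin transform $\tilde\Theta$. Then $d$ exists in $L^2$ up to a finite time $t$ if and only if
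\[
(1+|\nu|)^{-1/3}e^{\Phi(t)|\nu|^{1/3}}\,\tilde\Theta\in L^2 .
\]

\section{Dilations and Gevrey norms}

Let $B$ be the space of tensor fields on $\mathbb R^3$ with integrable Fourier transform, with norm $\|f\|=(2\pi)^{-3}\int|\hat f|\ge\sup|f|$. It is a Banach algebra, and $R$ and $\cC$ are bounded on it. The dilations $e^{s\Lambda}f=f(e^s\,\cdot)$ form a strongly continuous group of isometries.

For $N\ge1$ let $B_N$ be the closed subspace of those $f$ for which
\begin{itemize}
\item $s\mapsto e^{s\Lambda}f$ extends to an entire function of exponential type at most $N$;
\item $f$ contains only total angular momenta at most $N$, where rotations act on both the argument and the indices.
\end{itemize}
We use Bernstein's inequality \cite[Ch.~11]{Boas}: if an entire function of exponential type at most $N$ is bounded by $1$ on the real axis, then its derivative is bounded by $N$ there. Applying linear functionals extends it to functions with values in a Banach space.

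\begin{lemma}\label{band}
With constants independent of $N$ and $N'$:

{\rm(a)} Products and contractions map $B_N\times B_{N'}$ boundedly to $B_{N+N'}$. The operators $R$ and $\cC$ map $B_N$ boundedly to itself.

{\rm(b)} $\Lambda$ and $\cD$ map $B_N$ to itself, with $\|\Lambda\|\le N$ and $\|\cD\|\le CN$.

{\rm(c)} The bound (\ref{Kb}) holds for the norm of $K(\sigma,\bs;\Lambda+k)$ on $B_N$.
\end{lemma}

\begin{proof}
(a) Exponential types and angular momenta add under multiplication. The operators $R$, $\cC$, $\Lambda$ and $\cD$ commute with dilations and rotations.

(b) Bernstein's inequality gives $\|\Lambda\|\le N$. Under rotation about an axis, a component of a tensor in $B_N$ is a trigonometric polynomial in the angle, of degree at most $N$ plus the rank. So the rotation generators are bounded by $CN$ on such components. In the Fourier variable $q$, with $e=q/|q|$, the operator $\xi_b\partial_a$ becomes $-\delta_{ab}-q_a\partial_{q_b}$, and
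\[
q_a\partial_{q_b}=e_ae_b\,q\cdot\nabla_q+e_ae_c\,(q_c\partial_{q_b}-q_b\partial_{q_c}).
\]
This is a combination of the dilation and rotation generators with bounded coefficients, which gives the bound on $\cD$.

(c) Since $\Lambda$ generates isometries, $\|(\zeta-\Lambda)^{-1}\|\le1/|{\rm Re}\,\zeta|$. By (b), also $\|(\zeta-\Lambda)^{-1}\|\le1/(|\zeta|-N)$ for $|\zeta|>N$. So the resolvent is bounded by $1/(\eta_1N)$ on the boundary of the rectangle of Lemma~\ref{growth}. This contour encloses the spectrum and has length at most $12N$. Cauchy's integral formula gives the claim.
\end{proof}

For $r\ge0$ and an integer $\ell\ge0$ we now define
\be\label{norm}
\|f\|_{r,\ell}=\sum_{k=0}^\ell\ \inf\Big\{\sum_{N=1}^\infty e^{rN^{1/3}}\|f_N\|\ :\ \nabla^kf=\sum_Nf_N,\ f_N\in B_N\Big\}.
\ee
This is a Gevrey norm of index $3$ and radius $r$ with respect to dilations and rotations.

The norm is finite, for all $r$ and $\ell$, for Gaussians times polynomials and for all compactly supported fields of Gevrey index $\gamma<3$. Indeed, for such a field, $m$ dilation or rotation generators applied to $\nabla^kf$ give a field of norm at most $C^{m+1}m!^\gamma$. Jackson's approximation theorem \cite{Akh} and the expansion in spherical harmonics then give approximations from $B_N$ with error $O(e^{-cN^{1/\gamma}})$.

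\section{Nonlinear perturbations}

\subsection{An existence result}

The proofs of stability and of instability use the same construction with different weights. Fix $\eta\in(0,1)$, and take $\Psi$ from Lemma~\ref{growth} for $k=0,\dots,\ell$. Let $b\ge1$ and $N_j=jb$ for $j=1,2,\dots$. Consider continuous weights $W_j(\sigma)$ on $I$ such that
\begin{align}
&W_j\ge e^{\eta j^{1/3}},\qquad W_{i+j}\le W_iW_j,\label{W1}\\
&W_j\exp\big(N_j^{1/3}(\Psi+\eta Z)\big)\ \text{ is non-increasing in $\sigma$ for }j\ge2.\label{W2}
\end{align}
Define
\[
\|E\|_\cX=\sum_{k=0}^\ell\ \inf\Big\{\sum_j\sup_I W_j\|E_j\|\ :\ \nabla^kE=\sum_jE_j,\ E_j\in C(I;B_{N_j})\Big\}.
\]
Define $\|F\|_\cY$ in the same way, with $W_jN_j^{-2/3}$ in place of $W_j$. For $\ell=0$ these are quotient norms of $\ell^1$ sums of Banach spaces, so $\cX$ and $\cY$ are Banach spaces for every $\ell$. Let $(E_L,F_L)$ denote the solution of (\ref{sys}) with $Q=S=0$.

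\begin{proposition}\label{exist}
There are $\epsilon_0,C>0$, independent of $b$ and of the weights, with the following property. If
\[
\epsilon:=\|E_L\|_\cX+\|F_L\|_\cY+\|T\|_\cX\le\epsilon_0,
\]
then (\ref{sys}), (\ref{QS}) has exactly one solution with $\|E\|_\cX+\|F\|_\cY\le2\epsilon_0$, and
\[
\|E-E_L\|_\cX+\|F-F_L\|_\cY\le C\epsilon^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one band.} Regard $Q$ and $S$ as given sources, and take zero data and $T=0$. Let $j\ge2$ and $N=N_j$. Suppose that $Q$ and $S$ take values in $B_N$, with $W_j\|Q\|\le N^{2/3}$ and $W_j\|S\|\le1$. We claim that
\be\label{claim}
W_j\|E\|\le C,\qquad W_j\|F\|\le CN^{2/3}.
\ee
A bar will denote evaluation at $\bs$. By (\ref{W2}), any $h$ with $W_j\|h\|\le1$ on $I$ satisfies
\be\label{gain}
W_j(\sigma)\int_{\sigma_0}^\sigma e^{N^{1/3}(\Psi-\bar\Psi)}\|\bar h\|\,d\bar Z\le\frac1{\eta N^{1/3}} .
\ee
Since $y$ decreases, $\sigma-\bs\le\bar y^{1/2}(Z-\bar Z)$. Together with $d\Psi/dZ\ge c$ this gives
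\[
(\sigma-\bs)\frac{d\bs}{\bar y}\le(Z-\bar Z)\,d\bar Z\le CN^{-1/3}e^{N^{1/3}(\Psi-\bar\Psi)}\,d\bar Z .
\]
Integrating the first equation of (\ref{split}) twice and using (\ref{gain}), we get $W_j\|E^\perp\|\le C$.

Next, $d$ is given by (\ref{duh}) with $\Theta=0$ and
\[
f=\tr Q+\int_{\sigma_0}^\sigma\cD\big(\kappa E^\perp+\kappa E^{\perp T}-S\big)\,d\bs .
\]
Lemma~\ref{band}(b), (\ref{gain}) and $d\sigma\le C\,dZ$ give $W_j\|f\|\le CN^{2/3}$. By Lemma~\ref{band}(c),
\[
\|K(\sigma,\bs;\Lambda)\|\frac{d\bs}{\bar y}\le CN^{-1/3}e^{N^{1/3}(\Psi-\bar\Psi)}\,d\bar Z ,
\]
so $W_j\|d\|\le C$. Integrating the equation for $p$ now gives $W_j\|p\|\le CN^{2/3}$, and (\ref{claim}) follows.

\emph{Step 2: summation.} The linear problem has at most one solution with $d$ and $p$ continuous in $B$. To see this, apply $\int\chi(s)e^{s\Lambda}ds$, where $\chi$ is a Schwartz function whose Fourier transform has compact support. This operator commutes with the equations for $d$ and $p$, and $\Lambda$ is bounded on the closure of its range. So uniqueness for ordinary differential equations applies, and such operators approximate the identity strongly. Hence the sum of the solutions from Step 1 does not depend on how the sources are decomposed.

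The operator $\nabla^k$ commutes with $R$, and $\nabla^k\Lambda=(\Lambda+k)\nabla^k$. Moreover $\nabla^k\cD S-\cD\nabla^kS$ is a sum of contractions of $\nabla^kS$. So Step 1 also applies to $\nabla^kE$ and $\nabla^kF$. We obtain a linear solution map $\mathcal L:(Q,S)\mapsto(E,F)$, bounded from $\cY_2\times\cX_2$ to $\cX\times\cY$. The subscript $2$ means that only decompositions with $j\ge2$ are used in the norm.

\emph{Step 3: contraction.} By Lemma~\ref{band}(a), (\ref{W1}), the inequality $N_{i+j}\ge N_j$ and the Leibniz rule,
\[
\|fh\|_{\cX_2}\le C\|f\|_\cX\|h\|_\cX,\qquad
\|fh\|_{\cY_2}\le C\|f\|_\cX\|h\|_\cY,\qquad
\|f\|_{\cY_2}\le\|f\|_{\cX_2}.
\]
The expressions (\ref{QS}) are convergent power series in $(E,F,T)$ with no terms of degree less than two. The field $F$ occurs only in $Q$, and only linearly. If $E$, $F$ and $T$ have norms at most $\rho\ll1$, then $(Q,S)$ therefore has norm $O(\rho^2)$ in $\cY_2\times\cX_2$ and Lipschitz constant $O(\rho)$. For small $\epsilon_0$ the map
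\[
(E,F)\mapsto(E_L,F_L)+\mathcal L(Q,S)
\]
is a contraction of the balls of radii $2\epsilon_0$ and $2\epsilon$. Its fixed point is the required solution.
\end{proof}

\subsection{Stability above the threshold}

\begin{theorem}\label{stab}
Let $t_1\le\infty$ be as in Sect.~2.1, and let $r>\Phi(t_1)$ and $\ell\ge1$. There are $\epsilon_1,C>0$ such that all initial data (\ref{data}) with
\[
\epsilon:=\|\Theta\|_{r,\ell}+\|p_0\|_{r,\ell}+\|T\|_{r,\ell}\le\epsilon_1
\]
give a classical solution of (\ref{eom}) on $\mathbb R^3\times[t_0,t_1)$. The trajectories do not cross, and
\be\label{bd}
|E|\le C\epsilon,\qquad|\delta\circ X-\delta_0|\le C\epsilon\,(1+\delta_0).
\ee
If $t_1=\infty$, there is a field $E_\infty(\xi)$ such that, for large $t$,
\be\label{late}
\sup|E-E_\infty|+\sup\Big|\frac a{\dot a}\nabla_x\nabla_xu-\one\Big|\le C\epsilon\,\frac{\log a}{a}.
\ee
Thus the flow approaches the Hubble flow, and $\delta\circ X$ tends to the limit $(1+\delta_0)/\det(\one+E_\infty)-1$.
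\end{theorem}

\begin{proof}
Choose $\eta$ so small that $(1+\eta)\Phi(\sigma_1)+\eta(2+Z(\sigma_1))\le r$. Take $b=1$ and
\[
W_j=\exp\big(j^{1/3}(r-\Psi-\eta Z)\big).
\]
Then (\ref{W1}) holds, and (\ref{W2}) holds for all $j\ge1$. So Step 1 above applies to all bands of the linear solution, with $T$ in place of $S$ and with $p_0$ added to $f$. The term $K(\sigma,\sigma_0;\Lambda)\Theta$ is bounded by Lemma~\ref{band}(c). We get $\|E_L\|_\cX+\|F_L\|_\cY+\|T\|_\cX\le C\epsilon$, and Proposition~\ref{exist} gives a solution on $I$.

By (\ref{W1}), the series for $E$, $F$, $p$ and $p'$ converge in $B$, together with $\ell\ge1$ spatial derivatives. The solution of (\ref{eom}) constructed in Sect.~2.2 is therefore classical, and (\ref{bd}) follows from (\ref{delta}).

If $t_1=\infty$, then $y$ is comparable to $\sigma_1-\sigma$ and $\|E''\|\le C\epsilon/y$. Hence
\[
\|E'\|\le C\epsilon(1+|\log y|),\qquad \|E-E(\sigma_1)\|\le C\epsilon\,y\,(1+|\log y|).
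\]
The Hessian of $\hat u$ with respect to $x$ is $a^{-2}E'M^{-1}$, and $\dot a$ has a positive limit. This gives (\ref{late}).
\end{proof}

\section{Instability below the threshold}

It remains to show that the condition $r>\Phi(t_1)$ cannot be lowered. If $r<\Phi(\infty)$, then $r<\Phi(t_1)$ for some finite $t_1$. So it is enough to consider finite intervals.

\begin{theorem}\label{instab}
Let $t_0<t_1<\infty$ and $0\le r<\Phi(t_1)$. There are $\delta_*>0$ and smooth, spherically symmetric solutions of (\ref{eom}) on $\mathbb R^3\times[t_0,t_1]$, labelled by a large number $\nu$, with the following properties. Their data have $\delta_0=p_0=T=0$, and $\Theta=\Theta_\nu$ is supported in $e^{-1}\le|\xi|\le e$. For every $\ell$,
\[
\lim_{\nu\to\infty}\|\Theta_\nu\|_{r,\ell}=0,\qquad\text{but}\qquad\sup|\delta(\cdot,t_1)|\ge\delta_* .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: radial fields.} Put $s=\log|\xi|$ and $\omega=\xi/|\xi|$, so that $\Lambda=\partial_s$. Replace $B$ by the space of continuous $O(3)$ invariant fields which tend to zero as $s\to\pm\infty$, with the supremum norm. The matrices in this space are symmetric and commute, so the term with $\cC$ in (\ref{QS}) is absent. Also
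\[
Rf=h\one+(f-3h)\,\omega\otimes\omega,\qquad h=\int_0^1\lambda^2f(\lambda\xi)\,d\lambda,\qquad
\cD S=(\Lambda+3)(\omega\cdot S\omega).
\]
Hence Lemma~\ref{band} holds for this space, and so does Proposition~\ref{exist} with $\ell=0$.

\emph{Step 2: data and weights.} Let $\chi\ge0$ be a nonzero function of Gevrey index $2$ supported in $[-1,1]$. Its Fourier transform $\tilde\chi(\nu)$ and the first two derivatives of $\tilde\chi$ are $O(e^{-c|\nu|^{1/2}})$. Write $\Phi_1=\Phi(\sigma_1)$. For a small $\epsilon$, to be fixed independently of $\nu$, take
\[
\Theta_\nu=\epsilon\,\nu^{1/3}e^{-\nu^{1/3}\Phi_1}\chi(s)\cos\nu s,
\]
\[
b=1.1\,\nu,\qquad W_j=\exp\big(j^{1/2}[\,1+\nu^{1/3}(\Phi_1-\Phi)\,]\big).
\]
Condition (\ref{W1}) is clear. With $\Psi=(1+\eta)\Phi$, condition (\ref{W2}) reads
\[
j^{1/6}\,\Phi'\ge1.1^{1/3}\big((1+\eta)\Phi'+\eta Z'\big)\qquad(j\ge2).
\]
It holds for small $\eta$, because $2^{1/6}>1.1^{1/3}$ and $Z'/\Phi'$ is bounded on $I$.

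\emph{Step 3: size of the linear solution.} Let $\nu'$ be the Fourier variable dual to $s$, and put $m=\big||\nu'|-\nu\big|$. Split $E_L$ and $F_L$ into the bands $(j-1)b<|\nu'|\le jb$. By (\ref{up}), band $j$ contributes to $\|E_L\|_\cX+\|F_L\|_\cY$ at most
\[
C\epsilon\,\sup_I\,W_j\int_{\text{band }j}\Big(\frac{\nu}{1+|\nu'|}\Big)^{1/3}
e^{|\nu'|^{1/3}\Phi-\nu^{1/3}\Phi_1}\,e^{-cm^{1/2}}\,d\nu' .
\]
For $j=1$ the integrand times $W_1$ is at most $C(1+m)^{1/3}e^{\Phi_1m^{1/3}-cm^{1/2}}$, whose integral is bounded. For $j\ge2$ we have $m\ge j\nu/20$, so the contribution is at most
\[
C\epsilon\,\exp\big(Cj^{1/2}\nu^{1/3}-c'(j\nu)^{1/2}\big).
\]
For large $\nu$ the sum over $j$ is therefore at most $C\epsilon$, with $C$ independent of $\nu$. For small $\epsilon$, Proposition~\ref{exist} gives a solution on $I$ with $\sup|E|\le C\epsilon$ and $\sup|E-E_L|\le C\epsilon^2$.

\emph{Step 4: locality and smoothness.} Write $K=\sum_iK_i\zeta^i$. Lemma~\ref{growth}(i) and Cauchy's estimates give $\sum_i|K_i|N^i\le Ce^{CN^{1/3}}$. Since $W_j\ge e^{j^{1/2}}$, the series $\sum_iK_i\partial_s^if$ converges uniformly for every $f$ in $\cX$ or $\cY$, and also for $f=\Theta_\nu$. So $K(\sigma,\bs;\Lambda)$ does not enlarge supports.

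The operators $R$ and $\cD$ and products also preserve the property of vanishing for $|\xi|<e^{-1}$. The fixed point therefore vanishes there. By Lemma~\ref{band}(b) it is smooth in $s$, and by the equations it is smooth in $\sigma$. Thus the solution is smooth on $\mathbb R^3\times I$.

\emph{Step 5: the lower bound.} By Step 4, $d_L(\sigma_1)=K(\sigma_1,\sigma_0;\Lambda)\Theta_\nu$ is supported in $|s|\le1$. Its Fourier transform at $\nu'=\nu$ is
\[
\tfrac12\,\epsilon\,\nu^{1/3}e^{-\nu^{1/3}\Phi_1}K(\sigma_1,\sigma_0;i\nu)\big(\tilde\chi(0)+\tilde\chi(2\nu)\big).
\]
By (\ref{wkb}) its modulus is at least $2c\epsilon$ for large $\nu$, with $c>0$ independent of $\nu$ and $\epsilon$. Hence $\sup|d_L(\sigma_1)|\ge c\epsilon$. By (\ref{delta}),
\[
\delta\circ X=J^{-1}-1=-d_L+O(\epsilon^2).
\]
Fixing $\epsilon$ small gives the lower bound with $\delta_*=c\epsilon/2$.

\emph{Step 6: the data are small.} We return to the Fourier norm of Sect.~4. Use a smooth partition of unity in $\nu'$ to split $f=\chi(s)\cos\nu s$ into pieces $f_N$ with spectrum in $N-2\le|\nu'|\le N$. Then
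\[
(1+s^2)\,|\partial_s^if_N|\le CN^2e^{-c|N-\nu|^{1/2}}\qquad(i\le2).
\]
Cut $f_N$ smoothly into pieces supported on intervals of length $2$ in $s$. Dilate each piece to a fixed shell, which does not change its norm, and use $\|\cdot\|\le C\|\cdot\|_{H^2(\mathbb R^3)}$. This gives $\|f_N\|\le CN^2e^{-c|N-\nu|^{1/2}}$, and so $\|f\|_{r,0}\le C\nu^2e^{r\nu^{1/3}}$.

The field $\nabla^kf$ is a finite sum of terms of the same kind, with other functions $\chi$ and phases, multiplied by invariant tensors built from $\omega$ and by at most $\nu^k$. Therefore
\[
\|\Theta_\nu\|_{r,\ell}\le C\nu^{\ell+3}e^{-(\Phi_1-r)\nu^{1/3}}\to0 .\qedhere
\]
\end{proof}

Note that $\Phi(t_1)>0$ for every $t_1>t_0$, and that $\Theta_\nu\to0$ with all its derivatives. So data which are arbitrarily small in any Sobolev norm reach a fixed density contrast within any prescribed time. The theorem covers both the scale invariant universe of \cite{SZ} and the accelerating universes of \cite{PRD}.

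\section{Conclusion and Outlook}

We have obtained:
\begin{itemize}
\item the general solution (\ref{duh}) of the linear perturbation equations on every expanding background with $\kappa<0$, which contains the modes of \cite{SZ} as the special case $\zeta=-\frac52$ of (\ref{cubic});
\item nonlinear stability, without symmetry, for Gevrey-3 radius $r>\Phi$, which in the accelerating universe holds for all future time and ends in a frozen density contrast;
\item nonlinear instability for every $r<\Phi$, and hence in every Sobolev norm.
\end{itemize}
Baryonic dust moving with the darkons is included in all three results. They show that the outcome of structure formation in this model depends on the short wavelength tail of the initial data. No bound on finitely many derivatives controls it.

We have not decided the borderline case $r=\Phi$, and our uniqueness statement is restricted to the class of Proposition~\ref{exist}. Since $\Phi$ diverges as $t_0\to0$, Theorem~\ref{stab} does not cover data given at the initial singularity. We have also not treated the higher spatial-derivative terms proposed in \cite{SZ}. They do not commute with $\Lambda$, so they would require a different linear theory.

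\end{document}
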